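\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\T}{\top}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\remark}{\noindent\textbf{Remark. }}
\newcommand{\remarks}{\noindent\textbf{Remarks. }}
\newcommand{\proof}{\noindent\textbf{Proof. }}

\begin{document}

\title{Spontaneous magnetization of layered Ising models and transience of a pair of random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for spontaneous magnetization in the planar Ising model with arbitrary diagonally layered ferromagnetic couplings: a certain pair of independent random walks on $\Z^+=\{0,1,2,\ldots\}$ must be transient. The magnetization is bounded above and below by universal functions of the Green function of the pair. This yields a series test, and answers a question of Chelkak, Hongler and Mahfouf. For critical i.i.d.\ layers under a vanishing perturbation we find the threshold for order; it is $(2+\log 2)^{-1/2}$ times the threshold for transience of either walk alone. The proofs combine an inequality for the polar factor of a block triangular matrix with the Lyapunov function of a birth-and-death chain.
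\end{abstract}

\section{Introduction}

The problem treated here joins two classical subjects, the planar Ising model with layered couplings and the classification of nearest-neighbour random walks on the half-line. Any such walk can be classified by means of two explicit series. For the Ising model, the presence of order has been decided for particular families of couplings, but we know of no earlier criterion that covers an arbitrary sequence of layers. We show that the Ising problem is equivalent to a recurrence problem for two walks run side by side.

The magnetization of the homogeneous model was computed by Yang \cite{yang}. Random and periodic layers were introduced by McCoy and Wu \cite{mccoywu} and by Au-Yang and McCoy \cite{auyang}; see also \cite{shankar,cgg}. Perturbations of the critical model that decay with the distance from a line have a large physics literature, beginning with \cite{hvl} and surveyed in \cite{ipt}. Chelkak, Hongler and Mahfouf \cite{chm} found a determinant formula for the magnetization $M_m$ at depth $2m$ in a diagonally layered half-plane, in terms of the spectral measure $\nu$ of a Jacobi matrix. They asked for necessary and sufficient conditions on $\nu$ for $\liminf M_m=0$, and for $\limsup M_m=0$.

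Menshikov and Wade \cite{mw} classified the walk on $\Z^+$ in a critical random environment with a vanishing perturbation. They read off from the environment a harmonic Lyapunov function and the stationary measure, and compared the accumulated perturbation with the Law of the Iterated Logarithm. Links between such walks and Ising models are known. The free-fermion spectrum of a quantum Ising chain is related to that of a birth-and-death generator \cite{ir}. The magnetization of a spin on a \emph{free boundary} is given by a single series \cite{peschel}, which was used in \cite{kjti} to study perturbed random couplings. That formula does not extend to spins in the bulk.

In this paper we bound the magnetization of a bulk spin, on both sides, in terms of the expected number of simultaneous returns of two walks (Theorem \ref{main}). No regularity or ellipticity is assumed. From this we obtain a series test for order and an answer to both parts of the question in \cite{chm} (Theorems \ref{gap} and \ref{series}). We also find the critical constant for a vanishing perturbation of critical random layers (Theorem \ref{random}). Only diagonal layering is considered, as in \cite{chm}.

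Our method for the walks is that of \cite{mw}. The two series used there are now evaluated at matched time scales on the two sides of a column, and Strassen's functional law takes the place of the Law of the Iterated Logarithm. The passage from spins to walks rests on a matrix inequality, Lemma \ref{matrix}.

We now define the model. The vertices are the points $(x,y)\in\Z^2$ with $x+y$ even, and $(x,y)$ is adjacent to $(x\pm1,y\pm1)$. The vertices with first coordinate $x$ form \emph{column} $x$. Every edge between columns $x-1$ and $x$ carries the coupling $K_x\in(0,\infty)$, which includes the inverse temperature. Thus an edge $uv$ in this layer gives the spins $s_u,s_v\in\{-1,1\}$ the weight $\exp(K_xs_us_v)$.

Let $M$ be the expected spin at $(0,0)$ in the plus state on the whole plane. The model is \emph{ordered} if $M>0$. In the \emph{half-plane} model we keep the columns $x\ge0$, fix the spins of column $0$ to be $+1$, and again take plus conditions at infinity. Let $M_m$ be the expected spin in column $2m$, $m\geq1$. By Griffiths' inequalities (see \cite[Chapter 3]{fv}), these quantities increase when couplings are increased or spins are fixed to $+1$.

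To the column $2m$, with $m=0$ in the case of the plane, we attach the sequences
\[
K^+_n:=K_{2m+n},\qquad K^-_n:=K_{2m+1-n},\qquad n\ge1 .
\]
Let $\eta^+$ and $\eta^-$ be independent Markov chains on $\Z^+$, started at $0$. From $0$ they move to $1$. From $n\ge1$ they move to $n+1$ or $n-1$, with
\begin{equation}\label{walk}
P[\eta^\pm_{t+1}=n+1\mid\eta^\pm_t=n]=\tanh^2(2K_n^\pm).
\end{equation}
In the half-plane, $\eta^-$ is killed on reaching $2m+1$. Put
\begin{equation}\label{green}
G:=\sum_{t=1}^\infty P[\eta^+_t=\eta^-_t=0],
\end{equation}
and write $G_m$ for this quantity in the half-plane. The pair $(\eta^+,\eta^-)$ is transient exactly when $G<\infty$.

The results are stated in the next section. Theorem \ref{chmthm} is known. Theorem \ref{main} is the basic criterion, and Theorems \ref{sym}, \ref{random} and \ref{gap} treat situations in which the answer is particularly simple. Theorem \ref{series} is the general test.

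\section{Main results}

Define $\theta_x\in(0,\pi/2)$ by $\cos\theta_x=\tanh 2K_x$, or equivalently $\tan(\theta_x/2)=e^{-2K_x}$. For $k\ge1$ set
\[
a_k:=\cos\theta_{2k-1}\cos\theta_{2k},\qquad b_k:=\sin\theta_{2k}\sin\theta_{2k+1}.
\]
Let $D$ be the lower bidiagonal operator on $\ell^2(\{1,2,\ldots\})$ with $D_{kk}=a_k$ and $D_{k+1,k}=-b_k$. The Jacobi matrix $J:=DD^\T$ satisfies $0\le J\le1$ (see \cite{chm}). Let $\nu$ be its spectral measure at the first basis vector $e_1$. For any matrix $A$, write $A_{[m]}$ for its upper left $m\times m$ block.

The following result is Theorem 1.1 of \cite{chm}.

\begin{theorem}\label{chmthm}
For all couplings $K_1,K_2,\ldots\in(0,\infty)$ and all $m\ge1$,
\[
M_m=\frac{\det\,(J^{1/2})_{[m]}}{a_1a_2\cdots a_m}.
\]
\end{theorem}

Our basic result replaces this determinant by a Green function.

\begin{theorem}\label{main}
For arbitrary couplings $K_x\in(0,\infty)$,
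\begin{equation}\label{bounds}
e^{-G/2}\le M\le(1+G/4)^{-1/2},
\end{equation}
and the same inequalities hold for $M_m$ and $G_m$. In particular, the model on the plane is ordered if and only if $(\eta^+,\eta^-)$ is transient.
\end{theorem}

\remark If $K_x\equiv K$, the walks drift outwards precisely when $\sinh2K>1$. At the critical point they are reflected simple random walks, and the vanishing of $M$ corresponds to P\'olya's theorem in two dimensions. The constant $1/4$ cannot be increased, since Yang's formula gives $M^{-2}-1\sim G/4$ as $K\to\infty$. \\

To make the criterion explicit, let $V_\pm(j):=\sum_{i=1}^j\log\sinh2K^\pm_i$ for $j\ge0$, and
\begin{equation}\label{fg}
f_\pm(n):=\sum_{j=1}^{2n}e^{-2V_\pm(j)},\qquad g_\pm(n):=\sum_{j=0}^{2n-1}e^{2V_\pm(j)},\qquad n\ge0.
\end{equation}
In the half-plane, $f_-$ and $g_-$ are defined only for $n\le m$. Apart from normalization, $f_\pm$ is the Lyapunov function of \cite{mw} and $g_\pm$ is the cumulative stationary measure, both taken along the odd sites. We begin with couplings that are symmetric about column $0$.

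\begin{theorem}\label{sym}
Suppose that $K_{1-x}=K_x$ for all $x$. Then $M>0$ if and only if
\[
\sum_{n=1}^\infty\frac{f_+(n)-f_+(n-1)}{g_+(n)}<\infty .
\]
\end{theorem}

For example, suppose that $\log\sinh2K_x=c/(x\log x)$ for all large $x$. The terms of the series are of order $n^{-1}(\log n)^{-4c}$, so the model is ordered if and only if $c>1/4$. When the underlying critical couplings are random, a far larger perturbation is needed.

\begin{theorem}\label{random}
Let $\zeta_x$, $x\in\Z$, be bounded i.i.d.\ random variables with mean zero and variance $\sigma^2>0$. Suppose that $\log\sinh2K_x=\zeta_x+\chi(|x|)$, where $\chi$ is deterministic and
\[
\lim_{n\to\infty}\chi(n)\,n^{1/2}(\log\log n)^{-1/2}=c\in\R .
\]
Let $c_*:=\sigma(4+2\log2)^{-1/2}$.
\begin{itemize}
\item[(i)] If $c<c_*$, then $M=0$ almost surely.
\item[(ii)] If $c>c_*$, then $M>0$ almost surely.
\end{itemize}
\end{theorem}

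\remarks By the argument of \cite[Theorem 6]{mw}, each of the walks $\eta^\pm$ is recurrent for $c<\sigma2^{-1/2}$ and transient for $c>\sigma2^{-1/2}$. Since $c_*\approx0.609\,\sigma2^{-1/2}$, there is an interval of values of $c$ in which both walks are recurrent and the model is nevertheless ordered. We do not decide the case $c=c_*$. For recurrence of products of unperturbed walks in random environment, see \cite{gkp}. \\

We turn to the question of \cite{chm}. When the couplings are bounded away from zero, its first part has a short answer.

\begin{theorem}\label{gap}
Suppose that $\inf_{x\ge1}K_x>0$. Then $\liminf_{m\to\infty}M_m=0$ if and only if $0$ belongs to the support of $\nu$.
\end{theorem}

The hypothesis cannot be dropped; see the remark after the proof. To treat both parts of the question for arbitrary couplings we need the following definition.

\begin{definition}\label{def}
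Let $\psi_+,\psi_-$ be positive, continuous, nondecreasing functions on $[1,\infty)$. Put $t_0:=1$ and
\[
t_{k+1}:=\inf\{t:\psi_+(t)\ge2\psi_+(t_k)\text{ and }\psi_-(t)\ge2\psi_-(t_k)\},
\]
stopping at the first $k$ for which $t_{k+1}=\infty$. Define
\[
\Sigma(\psi_+,\psi_-):=\sum_{k:\,t_k<\infty}\frac{\psi_+(t_k)\psi_-(t_k)}{t_k}.
\]
\end{definition}

We apply this first to the functions
\begin{equation}\label{phi}
\varphi_\pm(t):=\max_{n\ge1}\min\{f_\pm(n),\,t/g_\pm(n)\}.
\end{equation}
To work directly with $\nu$, put $A_0=B_0=0$ and, for $n\ge1$,
\[
A_n:=\max_p\frac{p(0)^2}{\int p^2\,\ud\nu},\qquad
B_n:=\max_p\frac{(\int p\,\ud\nu)^2}{\int\lambda\,p(\lambda)^2\,\nu(\ud\lambda)},
\]
where $p$ ranges over the nonzero real polynomials of degree less than $n$. Thus $1/A_n$ is the Christoffel function of $\nu$ at $0$, and $B_n$ is the $n$-point Gauss approximation to $\int\lambda^{-1}\ud\nu$. Let
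\begin{align*}
\Phi^+_m(t)&:=\max_{n\ge1}\min\Big\{B_{m+n}-B_m,\ \frac{t}{A_{m+n}-A_m}\Big\},\\
\Phi^-_m(t)&:=\max_{1\le n\le m}\min\Big\{A_m-A_{m-n},\ \frac{t}{B_m-B_{m-n}}\Big\},
\end{align*}
and $\Sigma_m(\nu):=\Sigma(\Phi_m^+,\Phi_m^-)$. The general test is as follows.

\begin{theorem}\label{series}
Let the couplings $K_x\in(0,\infty)$ be arbitrary.
\begin{itemize}
\item[(i)] The model on the plane is ordered if and only if $\Sigma(\varphi_+,\varphi_-)<\infty$.
\item[(ii)] In the half-plane, for every $m\ge1$,
\[
\exp(-65\,\Sigma_m(\nu))\le M_m\le(1+\Sigma_m(\nu)/1536)^{-1/2}.
\]
Hence $\liminf M_m=0$ if and only if $\Sigma_m(\nu)$ is unbounded, and $\limsup M_m=0$ if and only if $\Sigma_m(\nu)\to\infty$.
\end{itemize}
\end{theorem}

The proofs occupy the next section. We write $M_m$ as a limit of minors of the polar factor of a block triangular matrix. The two diagonal blocks generate the two walks, and a matrix inequality compares the minor with $G_m$. The Lyapunov function then serves as a test function, and determines the occupation time of the origin for each walk up to a universal factor.

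\section{Proofs of main results}

We first collect five lemmas. The first is the matrix inequality. The \emph{polar factor} of an invertible real matrix $A$ is the orthogonal matrix $W=(AA^\T)^{-1/2}A=A(A^\T A)^{-1/2}$.

\begin{lemma}\label{matrix}
Let $X$ and $Y$ be diagonal matrices with positive diagonal entries $x_k$ and $y_l$. Let $W$ be the polar factor of $A=\left(\begin{smallmatrix}X&0\\T&Y\end{smallmatrix}\right)$, divided into blocks $W_{ij}$ in the same way as $A$. Then
\[
\exp\Big(-\frac12\sum_{k,l}\frac{T_{lk}^2}{(x_k+y_l)^2}\Big)\le\det W_{11}\le\Big(1+\frac12\sum_{k,l}\frac{T_{lk}^2}{x_k^2+y_l^2}\Big)^{-1/2}.
\]
\end{lemma}

\proof We start with the lower bound. Since $(A^\T A)^{-1/2}=A^{-1}W$ and $A^{-1}$ is block lower triangular, the upper left block of $(A^\T A)^{-1/2}$ is $H:=X^{-1}W_{11}$. In particular $H$ is positive definite. We use the formula $(A^\T A)^{-1/2}=\frac2\pi\int_0^\infty(A^\T A+r^2)^{-1}\ud r$ and take a Schur complement. This gives
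\[
H=\frac2\pi\int_0^\infty(R_r^{-1}+S_r)^{-1}\ud r,
\]
where $R_r:=(X^2+r^2)^{-1}$ and $S_r:=r^2\,T^\T(Y^2+r^2)^{-1}T$. Put
\[
E:=\frac2\pi\int_0^\infty XR_rS_rR_rX\,\ud r\ge0,\qquad C:=(X+E)^{-1}.
\]
For positive definite $Q$ and any $Z$ we have $Q^{-1}\ge Z+Z^\T-Z^\T QZ$, as is seen by expanding $(Q^{-1}-Z)^\T Q(Q^{-1}-Z)\ge0$. Take $Q=R_r^{-1}+S_r$ and $Z=R_rXC$, and integrate, using $\frac2\pi\int_0^\infty R_r\,\ud r=X^{-1}$. We obtain
\[
H\ge2C-C(X+E)C=(X+E)^{-1}.
\]
Hence $\det W_{11}\ge\det(I+X^{-1/2}EX^{-1/2})^{-1}\ge\exp(-\tr X^{-1}E)$. Finally,
\[
\tr X^{-1}E=\sum_{k,l}T_{lk}^2\,\frac2\pi\int_0^\infty\frac{x_kr^2\,\ud r}{(x_k^2+r^2)^2(y_l^2+r^2)}=\frac12\sum_{k,l}\frac{T_{lk}^2}{(x_k+y_l)^2}.
\]

For the upper bound, the symmetry of $AW^\T=(AA^\T)^{1/2}$ gives
\[
XW_{11}^\T=W_{11}X,\qquad W_{21}X=TW_{11}^\T+YW_{12}^\T .
\]
Multiply the second identity on the right by $(W_{11}^\T)^{-1}$, and use the first. The result is
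\[
T=Z_1X+YZ_2,\qquad Z_1:=W_{21}W_{11}^{-1},\quad Z_2:=-(W_{11}^{-1}W_{12})^\T .
\]
By the Cauchy--Schwarz inequality, $T_{lk}^2\le(x_k^2+y_l^2)((Z_1)_{lk}^2+(Z_2)_{lk}^2)$. Let $s_i\in(0,1]$ be the singular values of $W_{11}$. Since $W$ is orthogonal, each of $Z_1^\T Z_1$ and $Z_2^\T Z_2$ has trace
\[
\sum_i(s_i^{-2}-1)\le\prod_is_i^{-2}-1=(\det W_{11})^{-2}-1 .
\]
Summing over $k$ and $l$ completes the proof. $\square$ \\

The next two lemmas concern a single walk $\eta$, defined by (\ref{walk}) from a sequence $K_1,K_2,\ldots$. We drop the signs from $V,f,g,\varphi$, and build $D,J,\nu$ from the same sequence. The walk may be killed at $2N+1$. In that case $J$ is replaced by $J_{[N]}=D_{[N]}D_{[N]}^\T$, and $\nu$ by its spectral measure; indices are restricted to $n\le N$, and we set $F_{N+1}=0$ below. Write
\[
\alpha_n:=g(n)-g(n-1),\quad\beta_n:=f(n)-f(n-1),\quad u(s):=P[\eta_{2\lfloor s\rfloor+2}=0]\quad(s\ge0).
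\]

\begin{lemma}\label{spectral}
If $v_n=\alpha_n^{1/2}F_n$ is square summable, then
\begin{equation}\label{form}
\langle v,Jv\rangle=\sum_{n\geq 1}(F_n-F_{n+1})^2/\beta_n .
\end{equation}
Moreover $\alpha_1^{-1}=\sin^2\theta_1$, and
\begin{equation}\label{return}
u(s)=\alpha_1^{-1}\int_{[0,1]}(1-\lambda)^{\lfloor s\rfloor}\,\nu(\ud\lambda).
\end{equation}
In particular, $u$ is nonincreasing.
\end{lemma}

\proof The walk $\eta$ is the network walk in which the edge $\{j,j+1\}$ has conductance $e^{2V(j)}$. Observe it at odd times, and give the site $2n-1$ the label $n$. The resulting chain moves from $n$ to $n+1$ with probability $a_n^2$, and from $n+1$ to $n$ with probability $b_n^2$. From the conductances we find
\begin{equation}\label{balance}
\alpha_na_n^2=\alpha_{n+1}b_n^2=1/\beta_n .
\end{equation}
As $(D^\T v)_n=a_nv_n-b_nv_{n+1}$, this gives (\ref{form}). It also shows that conjugation by $\mathrm{diag}(\alpha_n^{1/2})$ turns the transition matrix of the chain into $I-J$. Finally $\eta_1=1$, and a step from $1$ to $0$ has probability $\sin^2\theta_1=1/\alpha_1$. This gives (\ref{return}). $\square$ \\

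The following estimate is a discrete form of a classical bound for Krein strings (see \cite{kw}).

\begin{lemma}\label{kac}
Let $U(t):=\int_0^tu(s)\,\ud s$. Then $\varphi(t)/4\le U(t)\le8\varphi(t)$ for $t\ge1$. Also $\varphi$ is continuous and nondecreasing, $\varphi(t)/t$ is nonincreasing, and $\varphi(1)=u(0)$.
\end{lemma}

\proof By (\ref{balance}) we have $\alpha_n\beta_n\ge1$, so that $f(n)g(n)\ge n^2$. Therefore the maximum in (\ref{phi}) is attained, and $\varphi(1)=1/\alpha_1=u(0)$. The other properties of $\varphi$ are clear from (\ref{phi}).

Let $R(t):=\alpha_1^{-1}\int(\lambda+1/t)^{-1}\nu(\ud\lambda)$. For $\lambda\in[0,1]$ we have $(1-\lambda)^{\lfloor s\rfloor}\ge1-\lambda s$, and so
\[
\tfrac12\min(t,1/\lambda)\le\int_0^t(1-\lambda)^{\lfloor s\rfloor}\ud s\le\min(t,1/\lambda).
\]
With (\ref{return}) this gives $R/2\le U\le2R$. It remains to show that $\varphi/2\le R\le4\varphi$. By (\ref{form}) and the variational formula for a diagonal entry of a resolvent,
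\begin{equation}\label{var}
\frac1{R(t)}=\min_{F_1=1}\Big\{\frac1t\sum_i\alpha_iF_i^2+\sum_i\frac{(F_i-F_{i+1})^2}{\beta_i}\Big\}.
\end{equation}
The test function $F_i=\max\{0,1-f(i-1)/f(n)\}$ gives $1/R\le g(n)/t+1/f(n)$ for every $n\geq1$. Hence $R\ge\varphi/2$.

In the other direction, let $n\ge0$ be maximal with $f(n)g(n)\le t$, and let $F_1=1$. If $F_i<1/2$ for some $i\le n+1$, then by Cauchy--Schwarz the second term in (\ref{var}) is at least $1/(4f(n))$, and $f(n)\le\varphi(t)$. This case always occurs if the walk is killed and $n=N$. Otherwise the first term is at least $g(n+1)/(4t)$, and $t/g(n+1)\le\varphi(t)$ by the maximality of $n$. In both cases the expression is at least $1/(4\varphi(t))$. $\square$ \\

For the random model we use Strassen's law \cite{strassen}. The version below follows from his theorem for planar Brownian motion, together with his invariance principle applied to each coordinate. Put $L(n):=\sigma(2n\log\log n)^{1/2}$.

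\begin{lemma}\label{strassen}
Let $S_+,S_-$ be independent random walks with bounded, centred i.i.d.\ increments of variance $\sigma^2>0$, interpolated linearly. Almost surely, the sequence $(S_+(n\,\cdot),S_-(n\,\cdot))/L(n)$ is relatively compact in $C([0,1];\R^2)$. Its limit points are exactly the absolutely continuous pairs $(y_+,y_-)$ that vanish at $0$ and satisfy $\int_0^1((y_+')^2+(y_-')^2)\le1$.
\end{lemma}

The constant in Theorem \ref{random} comes from the next lemma.

\begin{lemma}\label{energy}
Let $\rho,a,b,\tau>0$. Let $y$ be absolutely continuous with $y(0)=0$, and put $x(s):=y(s)+\rho s^{1/2}$. If $x\le b$ on $[0,\tau]$ and $x(\tau)=-a$, then
\[
\int_0^\tau(y')^2\ge\rho^2\Big(1+\frac12\log\frac{a+b}b\Big).
\]
\end{lemma}

\proof Dividing by $\rho$, we may take $\rho=1$. If $\tau\le16b^2$, then by Cauchy--Schwarz the integral is at least $(a+\tau^{1/2})^2/\tau\ge1+a/(2b)$, which suffices.

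Suppose that $\tau>16b^2$. Let $w$ be the continuous function that equals $1/(2s^{1/2})$ on $[4b^2,\tau/4]$ and is constant on each side of that interval. We use $(y')^2\ge-2wy'-w^2$ and integrate by parts. Since $w$ is nonincreasing and $x\le b$,
\begin{align*}
\int_0^\tau(y')^2&\ge\int_0^\tau(ws^{-1/2}-w^2)\,\ud s+2(a+b)w(\tau)-2bw(0)\\
&=\frac12+\frac12\log\frac{\tau^{1/2}}{4b}+\frac{2(a+b)}{\tau^{1/2}}\\
&=\frac12+\frac12\log\frac{a+b}b+\frac{z-\log z}2,
\end{align*}
where $z=4(a+b)\tau^{-1/2}$. As $z-\log z\ge1$, the lemma follows. $\square$ \\

\noindent\textbf{Proof of Theorem \ref{main}.} We first treat the half-plane. Fix $N>m$, and let $W$ be the polar factor of $D_{[N]}$. Since $D$ is lower triangular, $J_{[N]}=D_{[N]}D_{[N]}^\T$ and
\begin{equation}\label{corner}
\big((J_{[N]})^{1/2}\big)_{[m]}=\big(D_{[N]}W^\T\big)_{[m]}=D_{[m]}W_{[m]}^\T .
\end{equation}
As $N\to\infty$, the uniformly bounded operators $J_{[N]}$ converge strongly to $J$, and hence so do their square roots. Since $\det D_{[m]}=a_1\cdots a_m$, Theorem \ref{chmthm} shows that
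\begin{equation}\label{limit}
0<\det W_{[m]}\longrightarrow M_m\qquad(N\to\infty).
\end{equation}

Write $D_{[N]}=\left(\begin{smallmatrix}D'&0\\T'&D''\end{smallmatrix}\right)$ with $D'=D_{[m]}$. The only nonzero entry of $T'$ is $-b_m$, in its first row and last column. The block $D''$ is the matrix $D_{[N-m]}$ built from the sequence $K^+$. The matrix $(D')^\T$, with its indices in reverse order, is the matrix $D_{[m]}$ built from $K^-$.

Let $\nu_+$ be the spectral measure of $D''(D'')^\T$ at the first basis vector, and $\nu_-$ that of $(D')^\T D'$ at the last. Let $G_{m,N}$ be the sum (\ref{green}) when $\eta^+$ is in addition killed at $2(N-m)+1$. By Lemma \ref{spectral}, and since $b_m^2=\sin^2\theta_{2m}\sin^2\theta_{2m+1}$,
\begin{equation}\label{double}
G_{m,N}=b_m^2\iint\frac{\nu_-(\ud\lambda)\,\nu_+(\ud\lambda')}{\lambda+\lambda'-\lambda\lambda'} .
\end{equation}

Take singular value decompositions $D'=O_1XO_2^\T$ and $D''=O_3YO_4^\T$. Multiplying $D_{[N]}$ on the left and right by the corresponding block diagonal orthogonal matrices brings it to the form of Lemma \ref{matrix}, with $T=O_3^\T T'O_2$. This does not change $|\det W_{[m]}|$. Moreover
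\[
\sum_{k,l}T_{lk}^2\,\delta_{(x_k^2,\,y_l^2)}=b_m^2\,\nu_-\otimes\nu_+ .
\]
For $x,y\in[0,1]$ we have $\frac12(x^2+y^2)\le x^2+y^2-x^2y^2\le(x+y)^2$. So Lemma \ref{matrix} and (\ref{double}) give
\[
\exp(-G_{m,N}/2)\le\det W_{[m]}\le(1+G_{m,N}/4)^{-1/2}.
\]
Now $G_{m,N}\uparrow G_m$ by monotone convergence, and (\ref{limit}) gives the claim for the half-plane.

For the plane, fix the spins in column $-2m$ to be $+1$. The magnetization at the origin is then that of a half-plane model, and it decreases to $M$ as $m\to\infty$. The associated Green function is (\ref{green}) with $\eta^-$ killed at $2m+1$, and it increases to $G$. Passing to the limit gives (\ref{bounds}). $\square$ \\

\noindent\textbf{Proof of Theorem \ref{series}.} Let $u_\pm$ and $U_\pm$ be the functions of Lemma \ref{kac} for the two walks, so that $G=\int_0^\infty u_+u_-$. Write $\Sigma=\Sigma(\varphi_+,\varphi_-)$ and $h(t):=\varphi_+(t)\varphi_-(t)/t$. We show that, in the plane or the half-plane,
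\begin{equation}\label{compare}
\Sigma/384\le G\le129\,\Sigma .
\end{equation}

Since $\varphi_\pm(t)/t$ is nonincreasing, $t_{k+1}\ge2t_k$. Thus the intervals $[t_k,t_{k+1})$ cover $[1,\infty)$, the last being unbounded if the sequence stops. On each such interval at least one of the two functions, say $\varphi_+$, stays below twice its initial value. By Lemma \ref{kac} and the monotonicity of $u_-$,
\[
\int_{t_k}^{t_{k+1}}u_+u_-\le\frac{U_-(t_k)}{t_k}\,U_+(t_{k+1})\le128\,h(t_k).
\]
As $\int_0^1u_+u_-=h(t_0)$, the upper bound in (\ref{compare}) follows.

For the lower bound, set $t_k:=0$ for $k<0$. If $k\ge6$ and $t_k<\infty$, then
\[
U_\pm(t_{k-6})\le8\varphi_\pm(t_{k-6})\le\varphi_\pm(t_k)/8\le U_\pm(t_k)/2 .
\]
Hence $\int_{t_{k-6}}^{t_k}u_\pm\ge\varphi_\pm(t_k)/8$, and this also holds for $0\le k<6$. Both $u_+$ and $u_-$ are nonincreasing, so Chebyshev's integral inequality gives
\[
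\int_{t_{k-6}}^{t_k}u_+u_-\ge h(t_k)/64 .
\]
Almost every point lies in at most six of these intervals. This proves (\ref{compare}), and part (i) follows from Theorem \ref{main}.

For part (ii) it is now enough to show that $\Sigma(\varphi_+,\varphi_-)=\Sigma_m(\nu)$. Let $V,f,g,\alpha_n$, without signs, be built from the couplings $K_1,K_2,\ldots$ of the half-plane. The map $p\mapsto v=p(J)e_1$ is a bijection from the polynomials of degree less than $n$ to the vectors supported on $\{1,\ldots,n\}$. Under this map
\[
\int p^2\ud\nu=\|v\|^2,\qquad\int\lambda p^2\ud\nu=\langle v,Jv\rangle,\qquad\int p\,\ud\nu=v_1 .
\]
By (\ref{balance}) the sequence $(\alpha_k/\alpha_1)^{1/2}$ is annihilated by $J$, and so $p(0)=\sum_kv_k(\alpha_k/\alpha_1)^{1/2}$. The Cauchy--Schwarz inequality, with its equality case, and (\ref{form}) now give
\[
A_n=g(n)/\alpha_1,\qquad B_n=\alpha_1f(n).
\]
At column $2m$ we have $V_+(j)=V(2m+j)-V(2m)$ and $V_-(j)=V(2m)-V(2m-j)$. With $\kappa:=e^{2V(2m)}/\alpha_1$, the definitions (\ref{fg}) become
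\begin{align*}
f_+(n)&=\kappa(B_{m+n}-B_m),& g_+(n)&=\kappa^{-1}(A_{m+n}-A_m),\\
f_-(n)&=\kappa^{-1}(A_m-A_{m-n}),& g_-(n)&=\kappa(B_m-B_{m-n}).
\end{align*}
Therefore $\varphi_+=\kappa\Phi_m^+$ and $\varphi_-=\kappa^{-1}\Phi_m^-$. The factor $\kappa$ affects neither the times $t_k$ nor the products in Definition \ref{def}, so the two sums agree. $\square$ \\

\noindent\textbf{Proof of Theorem \ref{sym}.} Here $\varphi_+=\varphi_-$, and we drop the signs. For $x>0$ let $n(x):=\min\{n:f(n)\ge x\}$, with the convention that $1/g(n(x))=0$ if there is no such $n$. Put $x_k:=2^k\varphi(1)$. By (\ref{phi}), we have $t_k=x_kg(n(x_k))$, and $\varphi(t_k)=x_k$ when $t_k$ is finite. Thus
\[
\Sigma(\varphi,\varphi)=\sum_kx_k/g(n(x_k)).
\]
The function $1/g(n(x))$ is bounded and nonincreasing. So this sum is finite if and only if $\int_0^\infty\ud x/g(n(x))=\sum_n\beta_n/g(n)$ is finite. Now apply Theorem \ref{series}(i). $\square$ \\

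\noindent\textbf{Proof of Theorem \ref{random}.} Put $\rho:=2^{1/2}c/\sigma$ and $\rho_*:=(2+\log2)^{-1/2}$, so that $c-c_*$ and $\rho-\rho_*$ have the same sign. We have $\sum_{j\le ns}\chi(j)/L(n)\to\rho s^{1/2}$, uniformly for $s\in[0,1]$. By Lemma \ref{strassen}, almost surely the pairs $(V_+(n\,\cdot),V_-(n\,\cdot))/L(n)$ are relatively compact, and their limit points are the pairs
\begin{equation}\label{limits}
x_\pm(s)=y_\pm(s)+\rho s^{1/2},\qquad\int_0^1\big((y_+')^2+(y_-')^2\big)\le1 .
\end{equation}
Fix an environment for which this holds. The increments of $V_\pm$ are bounded.

First we prove (i). Let $w(s)$ equal $2$ on $[0,\frac1{16}]$, $1/(2s^{1/2})$ on $[\frac1{16},\frac14]$, and $1$ on $[\frac14,1]$. Then $\int_0^1w^2=1+\frac12\log2$. The function $s^{1/2}-\int_0^sw$ has maximum $1/8$, and equals $-1/8$ at $s=1$. Thus $y_\pm(s)=-\rho_*\int_0^sw$ is admissible in (\ref{limits}), and since $\rho<\rho_*$,
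\[
\max x_\pm\le\rho_*/8,\qquad x_\pm(1)=-\rho_*/8-(\rho_*-\rho).
\]
Take a subsequence converging to this limit point. Let $F$ be the smaller of $f_\pm(\lfloor n/2\rfloor)$, and $F'$ the larger of $g_\pm(\lfloor n/2\rfloor)$. By (\ref{fg}),
\[
\log(F/F')\ge(2(\rho_*-\rho)-o(1))L(n)\to\infty .
\]
At $t=FF'$ we have $\varphi_\pm(t)\ge F$. By Chebyshev's integral inequality and Lemma \ref{kac},
\[
G\ge U_+(t)U_-(t)/t\ge F/(16F').
\]
So $G=\infty$, and $M=0$ by Theorem \ref{main}.

Now we prove (ii). Since $\rho>\rho_*$, we can choose $\eps\in(0,1)$ with
\begin{equation}\label{eps}
\rho^2\Big(2+\log\frac2{1+\eps}\Big)>1\qquad\text{and}\qquad\rho^2\Big(1+\frac12\log\frac1\eps\Big)>1 .
\end{equation}
We claim that $\varphi_+(t)\varphi_-(t)\le t^{1-\eps}$ for all large $t$. Since $u_\pm(t)\le U_\pm(t)/t\le8\varphi_\pm(t)/t$, the claim gives $G<\infty$ and hence $M>0$.

Suppose that the claim fails along a sequence $t\to\infty$. Let $n_\pm$ attain the maxima in (\ref{phi}), and put $n:=2\max(n_+,n_-)$. Write $\Gamma:=\frac12\log t$ and $\gamma_\pm:=\frac12\log\varphi_\pm(t)$. For a constant $C$, we have $\gamma_\pm\ge-C$, $\gamma_++\gamma_->(1-\eps)\Gamma$, and
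\begin{equation}\label{two}
\gamma_\pm\le\log n-\min_{j\le2n_\pm}V_\pm(j),\qquad\gamma_\pm\le\Gamma+C-\max_{j\le2n_\pm}V_\pm(j).
\end{equation}
The first inequality in (\ref{two}) shows that $n\to\infty$ and $\Gamma=O(L(n))$. Pass to a subsequence along which the rescaled potentials converge to some $x_\pm$ as in (\ref{limits}), and
\[
2n_\pm/n\to\tau_\pm,\qquad\Gamma/L(n)\to\Gamma_0,\qquad\gamma_\pm/L(n)\to d_\pm\ge0 .
\]
Then $d_++d_-\ge(1-\eps)\Gamma_0$, and by (\ref{two}),
\[
\min_{[0,\tau_\pm]}x_\pm\le-d_\pm,\qquad\max_{[0,\tau_\pm]}x_\pm\le\Gamma_0-d_\pm .
\]
Finite energy implies $y_\pm(s)=o(s^{1/2})$ as $s\to0$, so $x_\pm(s)>0$ for small $s>0$. One of $\tau_\pm$ equals $1$, and therefore $\Gamma_0>0$. Put $v_\pm:=d_\pm/\Gamma_0$, so that $v_++v_-\ge1-\eps$.

Whenever $v_\pm>0$ we have $\tau_\pm>0$, and hence $v_\pm<1$. Lemma \ref{energy}, applied at a time when $x_\pm=-d_\pm$, then gives
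\[
\int_0^1(y_\pm')^2\ge\rho^2\big(1-\tfrac12\log(1-v_\pm)\big).
\]
If both $v_+$ and $v_-$ are positive, then $(1-v_+)(1-v_-)\le(1+\eps)^2/4$, and the total energy is at least the first quantity in (\ref{eps}). If one of them vanishes, the other is at least $1-\eps$, and the energy is at least the second quantity in (\ref{eps}). Either case contradicts (\ref{limits}). This proves the claim. $\square$ \\

\noindent\textbf{Proof of Theorem \ref{gap}.} The vector $e_1$ is cyclic for $J$, so the support of $\nu$ is the spectrum of $J$. Suppose first that $J\ge\eps>0$. In (\ref{double}), the measure $\nu_-$ is carried by the spectrum of $J_{[m]}$, and so by $[\eps,1]$. Hence $G_m\le1/\eps$, and $M_m\ge e^{-1/(2\eps)}$ for all $m$.

Conversely, suppose that $\liminf M_m>0$. Each $M_m$ is positive, by (\ref{double}) and Theorem \ref{main}, so $\mu:=\inf_mM_m>0$. By hypothesis $a_*:=\inf_ka_k>0$. We show that the products of the ratios $b_k/a_k$ decay exponentially, uniformly in the starting point.

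Take $\ell\ge2$ consecutive indices $k_0+1,\ldots,k_0+\ell$ and relabel them $1,\ldots,\ell$. Let $\hat D$ be the corresponding diagonal block of $D$. Let $W$ be its polar factor, $\hat J:=\hat D\hat D^\T$, and $S:=\hat J^{1/2}$. Fix the spins in column $2k_0$ to be $+1$, and let $K_{2(k_0+\ell)+1}\to\infty$. These operations increase the magnetization, and the second sends $b_\ell$ to $0$. So Theorem \ref{chmthm} and (\ref{corner}) give
\[
\mu_j:=\det W_{[j]}\ge\mu\qquad(1\le j\le\ell).
\]
Put $\mu_0:=1$. We have $S_{[j]}=\hat D_{[j]}W_{[j]}^\T$ and $\hat D_{[j]}^{-1}e_j=e_j/a_j$, and the singular values of $W_{[j]}$ lie in $[\mu_j,1]$. Hence
\[
\|S_{[j]}^{-1}e_j\|\le\frac1{a_j\mu_j},\qquad(S_{[j]}^{-1})_{jj}=\frac{\det S_{[j-1]}}{\det S_{[j]}}=\frac{\mu_{j-1}}{a_j\mu_j}.
\]
By block inversion, $\tr S_{[j]}^{-1}-\tr S_{[j-1]}^{-1}=\|S_{[j]}^{-1}e_j\|^2/(S_{[j]}^{-1})_{jj}$. Summing over $j$, we obtain
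\begin{equation}\label{trace}
\tr S^{-1}\le C_1\ell,\qquad C_1:=1/(a_*\mu^2).
\end{equation}

We compare (\ref{trace}) with a lower bound, obtained by combining the Combes--Thomas argument \cite{ct} with the identity behind Thouless' formula \cite{thouless}. Let $r\in(0,1]$ and $E:=\mathrm{diag}(e^{jr/2})$. The off-diagonal part of $\hat J$ has norm at most $2$. So the symmetric part of $E(\hat J+r^2)E^{-1}$ is at least $r^2-2(\cosh(r/2)-1)\ge r^2/2$, and the inverse of this matrix has norm at most $2r^{-2}$. By Cramer's rule,
\[
\frac{\prod_{j<\ell}a_jb_j}{\det(\hat J+r^2)}=(\hat J+r^2)^{-1}_{\ell1}\le2r^{-2}e^{-r(\ell-1)/2}.
\]
Let $s_i$ be the eigenvalues of $S$, and $v:=\sum_{j<\ell}\log(a_j/b_j)$. Since $\det\hat J=\prod_{j\le\ell}a_j^2$ and $a_\ell\le1$,
\[
\sum_i\log(1+r^2/s_i^2)\ge r(\ell-1)/2-v-\log(2r^{-2}).
\]
Multiply by $r^{-2}$ and integrate over $[r_0,1]$, where $r_0$ is defined by $\frac12\log(1/r_0)=\pi C_1+1$. As $\int_0^\infty r^{-2}\log(1+r^2/s^2)\,\ud r=\pi/s$, the bound (\ref{trace}) gives
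\[
\pi C_1\ell\ge(\pi C_1+1)(\ell-1)-(r_0^{-1}-1)v-C_2,
\]
where $C_2$ depends only on $r_0$. Thus $v\ge c_3\ell-C_3$, with $c_3>0$ and $C_3$ independent of $k_0$ and $\ell$.

Return to the original indices. For $k\le j\le N$,
\begin{equation}\label{inverse}
(D_{[N]}^{-1})_{jk}=a_j^{-1}\prod_{i=k}^{j-1}(b_i/a_i),
\end{equation}
and we have shown that this is at most a constant times $e^{-c_3(j-k)}$. So $\|D_{[N]}^{-1}\|$ is bounded in $N$. Hence $J_{[N]}\ge\eps$ for some $\eps>0$ and all $N$, and therefore $J\ge\eps$. $\square$ \\

\remark Let $\theta_{2k}\to\pi/2$, and choose the $\theta_{2k+1}$ recursively so small that $b_k\le a_k/2$ for all $k$. Then $J$ is compact, so $0$ lies in the support of $\nu$. On the other hand, (\ref{double}) and (\ref{inverse}) give
\[
G_m\le b_m^2\int\lambda^{-1}\ud\nu_-=\sum_{k\le m}\prod_{i=k}^m(b_i/a_i)^2\le1/3 .
\]
So $M_m\ge e^{-1/6}$ for all $m$, and Theorem \ref{gap} fails without its hypothesis.

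\begin{thebibliography}{99}

\bibitem{auyang} H. Au-Yang and B.M. McCoy, Theory of layered Ising models: thermodynamics, \emph{Phys. Rev. B} \textbf{10} (1974) 886--891.

\bibitem{chm} D. Chelkak, C. Hongler and R. Mahfouf, Magnetization in the zig-zag layered Ising model and orthogonal polynomials, \emph{Ann. Inst. Fourier} \textbf{74} (2024); arXiv:1904.09168.

\bibitem{ct} J.M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} \textbf{34} (1973) 251--270.

\bibitem{cgg} F. Comets, G. Giacomin and R.L. Greenblatt, Continuum limit of random matrix products in statistical mechanics of disordered systems, \emph{Comm. Math. Phys.} \textbf{369} (2019) 171--219.

\bibitem{fv} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{gkp} N. Gantert, M. Kochler and F. P\`ene, On the recurrence of some random walks in random environment, \emph{ALEA} \textbf{11} (2014) 483--502.

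\bibitem{hvl} H.J. Hilhorst and J.M.J. van Leeuwen, Nonuniversal and anomalous surface critical behavior in an inhomogeneous semi-infinite Ising model, \emph{Phys. Rev. Lett.} \textbf{47} (1981) 1188--1190.

\bibitem{ipt} F. Igl\'oi, I. Peschel and L. Turban, Inhomogeneous systems with unusual critical behaviour, \emph{Adv. Phys.} \textbf{42} (1993) 683--740.

\bibitem{ir} F. Igl\'oi and H. Rieger, Anomalous diffusion in disordered media and random quantum spin chains, \emph{Phys. Rev. E} \textbf{58} (1998) 4238--4241.

\bibitem{kjti} D. Karevski, R. Juh\'asz, L. Turban and F. Igl\'oi, Transverse-field Ising spin chain with inhomogeneous disorder, \emph{Phys. Rev. B} \textbf{60} (1999) 4195--4204.

\bibitem{kw} S. Kotani and S. Watanabe, Krein's spectral theory of strings and generalized diffusion processes, in \emph{Functional Analysis in Markov Processes}, Lecture Notes in Math. \textbf{923}, Springer, 1982, 235--259.

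\bibitem{mccoywu} B.M. McCoy and T.T. Wu, Theory of a two-dimensional Ising model with random impurities. I. Thermodynamics, \emph{Phys. Rev.} \textbf{176} (1968) 631--643.

\bibitem{mw} M.V. Menshikov and A.R. Wade, Random walk in random environment with asymptotically zero perturbation, \emph{J. Eur. Math. Soc.} \textbf{8} (2006) 491--513.

\bibitem{peschel} I. Peschel, Surface magnetization in inhomogeneous two-dimensional Ising lattices, \emph{Phys. Rev. B} \textbf{30} (1984) 6783--6784.

\bibitem{shankar} R. Shankar and G. Murthy, Nearest-neighbor frustrated random-bond model in $d=2$: some exact results, \emph{Phys. Rev. B} \textbf{36} (1987) 536--545.

\bibitem{strassen} V. Strassen, An invariance principle for the law of the iterated logarithm, \emph{Z. Wahrsch. Verw. Gebiete} \textbf{3} (1964) 211--226.

\bibitem{thouless} D.J. Thouless, A relation between the density of states and range of localization for one dimensional random systems, \emph{J. Phys. C} \textbf{5} (1972) 77--81.

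\bibitem{yang} C.N. Yang, The spontaneous magnetization of a two-dimensional Ising model, \emph{Phys. Rev.} \textbf{85} (1952) 808--816.

\end{thebibliography}

\end{document}
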